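# A SHORT PROOF OF THE LIMIT THEOREMS FOR TESTING COMMON ARRIVALS OF JUMPS

Claude

*Autonomous unpublished manuscript*

We consider a two-dimensional Itô semimartingale, sampled on $[0,T]$ with a mesh $\Delta_n\to0$. Jacod and Todorov found the limiting distributions of two statistics which detect whether its components jump together. We give a short, self-contained proof of their theorem. The cases of common and of disjoint jumps both follow from one Euclidean identity and one $L^2$ estimate. A technical assumption of the original theorem turns out to be unnecessary, and we identify the exact nondegeneracy conditions. We also recover the asymptotic level of the two simulation-based tests.

## 1. Introduction.

When two asset prices are recorded at high frequency and both have jumped, it matters whether they ever jumped at the same instant. Jacod and Todorov [10] built two tests for this question, one for each null hypothesis, from the sum of the squared products $(\Delta_iX^1\Delta_iX^2)^2$ of the increments. Their main result is the limit theory for the test statistics, namely Theorem 4.1 of [10] and its first-order companion, Theorem 3.1. Our aim is a simpler proof of these two theorems.

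In [10] the two hypotheses require two separate limit theorems. For common jumps, the argument extends [6] and [1], with a Taylor expansion at the big jumps and Itô's formula for a smoothly truncated test function. For disjoint jumps, the process is first replaced by one which can never have a common jump, at the cost of an extra assumption. One then needs mixed moment estimates and the law of large numbers for power variations. Both cases rely on the limit theorem for the increments of a semimartingale around its jump times. Book accounts are in [8], Chapters 5, 11 and 15, and [2], Chapter 14, and extensions to noisy or asynchronous data are in [11, 13, 14]. The recent treatment of nonnormalized functionals in [4] still uses Taylor expansions, truncation and an enlargement of the filtration.

We use instead the fact that the basic sum is a squared Euclidean norm. Write
$$\Delta_iX^1\Delta_iX^2=a_i+\sqrt{\Delta_n}\,\xi_i,$$
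where $a_i$ is the sum of the products of simultaneous jumps in the $i$th interval. Then
$$\sum_i(\Delta_iX^1\Delta_iX^2)^2=|a|^2+2\sqrt{\Delta_n}\;a\cdot\xi+\Delta_n|\xi|^2.\tag{1.1}$$
On a path with common jumps, the middle term gives the fluctuations. On a path without them, $a=0$ and only the last term remains. The vector $\xi$ is bilinear in $(X^1,X^2)$, and the Itô isometry bounds its norm uniformly in $n$. This one bound lets us discard the drift and the small jumps, and replace the volatility by a step process. What is left is an explicit function of Wiener increments. No limit theorem for semimartingales is invoked, no filtration is enlarged, and no moment is estimated at a random time.

Several ingredients are classical. Integration by parts for the discretization error of the quadratic variation is used in [7]. Reduction to finitely many jumps and piecewise constant volatility appears, for realized covariation, in [3]. Lemma 6.2 is the Wiener case of results in [7] and [1], and rests on the equidistribution of fractional parts [15]; we prove it directly. What seems to be new is to approximate the whole vector $\xi$ in norm, and to read both limits from (1.1). This exploits the form of the statistics, and does not give the auxiliary theorems of [10] for general test functions.

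Section 2 contains the assumptions, and Sections 3 and 4 state the two theorems, with their original numbers. Section 5 is a supplement on the tests. Section 6 contains the proofs; the main one occupies Sections 6.1–6.4.

## 2. Setting and assumptions.

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\psi\circ\delta)\star(\mu-\nu)_t+(\delta-\psi\circ\delta)\star\mu_t.\tag{2.1}$$
Here $W$ is a two-dimensional $(\mathcal F_t)$-Wiener process, and $\mu$ is an $(\mathcal F_t)$-Poisson measure on $\mathbb R_+\times E$ with compensator $\nu=ds\otimes\lambda(dz)$, where $\lambda$ is $\sigma$-finite. The processes $b$ and $\sigma$ are progressively measurable, and $\delta$ is a predictable $\mathbb R^2$-valued function. The truncation function $\psi$ is continuous, has compact support and equals the identity near $0$. The symbol $\star$ denotes integration against a random measure, as in [9]. Norms of vectors and matrices are Euclidean.

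**ASSUMPTION (H).** (a) The paths of $b$ are locally bounded.

(b) The paths of $\sigma$ are càdlàg.

(c) $\|\delta(\omega,t,z)\|\le\Gamma_t(\omega)\gamma(z)$, where $\Gamma$ is adapted and locally bounded, and $\gamma\geq0$ is nonrandom with $\int(\gamma^2\wedge1)\,d\lambda<\infty$.

These are parts (a)–(c) of Assumption (H) in [10]. Its part (d), a local bound on the compensator of the common jumps, is not needed here. Its part (e), that $\int_t^{t+r}\|\sigma_s\|ds>0$ for all $t,r>0$, is not assumed either; see Remark 4.2.

## 3. The test statistics.

3.1. *Preliminaries.* We fix $T>0$ and an integer $k\ge2$, and omit $T$ from the notation. Put
$$\chi_s=\Delta X^1_s\Delta X^2_s,\qquad c_s=\sigma_s\sigma_s^*,\qquad\bar c_s=c_{s-}+c_s.$$
Let $\Omega^{(j)}$ be the set where $\chi_s\ne0$ for some $s\le T$. Let $\Omega^{(d)}$ be the set where both components jump on $[0,T]$, but $\chi_s=0$ for all $s\le T$.

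With $V(g,h)=\sum_{i=1}^{[T/h]}g(X_{ih}-X_{(i-1)h})$, $f(x)=(x_1x_2)^2$ and $g_l(x)=x_l^4$, the statistics are
$$\Phi_n^{(j)}=\frac{V(f,k\Delta_n)}{V(f,\Delta_n)},\qquad\Phi_n^{(d)}=\frac{V(f,\Delta_n)}{\sqrt{V(g_1,\Delta_n)V(g_2,\Delta_n)}}.$$
Their values are arbitrary when the denominators vanish.

3.2. *Description of the limits.* Take independent variables $\kappa$, uniform on $[0,1]$, $L$, uniform on $\{0,\dots,k-1\}$, and $U,U',\overline U,\overline U'$, with law $\mathcal N(0,I_2)$. Set
$$\theta=(\theta^1,\theta^2,\theta^3,\theta^4)=\big(\sqrt\kappa\,U,\ \sqrt{1-\kappa}\,U',\ \sqrt L\,\overline U,\ \sqrt{k-1-L}\,\overline U'\big).$$
Enumerate the times at which $\mu$ has an atom. On a product extension $(\widetilde\Omega,\widetilde{\mathcal F},\widetilde{\mathbb P})$, attach to each such time $s$ an independent copy of these variables, indexed by $s$, and put
$$R_s=\sigma_{s-}\theta_s^1+\sigma_s\theta_s^2,\qquad R'_s=\sigma_{s-}\theta_s^3+\sigma_s\theta_s^4,\qquad R''_s=R_s+R_s'.\tag{3.1}$$
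Write $x\diamond y=x_1y_2+x_2y_1$. With all sums taken over $s\le T$, define
$$B=\sum\chi_s^2,\qquad B'^l=\sum(\Delta X^l_s)^4,\qquad C=\int_0^T\big(c_s^{11}c_s^{22}+2(c_s^{12})^2\big)ds,$$
and
$$\begin{aligned}
F&=\tfrac12\sum\big((\Delta X^1_s)^2\bar c_s^{22}+(\Delta X^2_s)^2\bar c_s^{11}\big),\\
F'&=2\sum\chi_s^2\big((\Delta X^1_s)^2\bar c_s^{22}+(\Delta X^2_s)^2\bar c_s^{11}+2\chi_s\bar c_s^{12}\big),\\
\widetilde D&=\sum\big((\Delta X^1_sR^2_s)^2+(\Delta X^2_sR^1_s)^2\big),\\
\widetilde G&=2\sum\chi_s\,(\Delta X_s\diamond R'_s).
\end{aligned}\tag{3.2}$$
Let $\widetilde D''$ be defined like $\widetilde D$, with $R''$ in place of $R$. These are the variables of (3.12)–(3.15) in [10].

Stable convergence in law of $Y_n$ to $Y$ on a set $A\in\mathcal F$ means that $\mathbb E(Z1_Ag(Y_n))\to\widetilde{\mathbb E}(Z1_Ag(Y))$ for all bounded $\mathcal F$-measurable $Z$ and all bounded continuous $g$. Assumption (H) is in force from now on.

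**THEOREM 3.1.** (a) *On $\Omega^{(j)}\cup\Omega^{(d)}$ we have $\Phi_n^{(d)}\xrightarrow{\mathbb P}B/\sqrt{B'^1B'^2}$. The limit is positive on $\Omega^{(j)}$ and zero on $\Omega^{(d)}$.*

(b) *On $\Omega^{(j)}$ we have $\Phi_n^{(j)}\xrightarrow{\mathbb P}1$. On $\Omega^{(d)}\cap\{C+F>0\}$, the sequence $\Phi_n^{(j)}$ converges stably in law to*
$$\widetilde\Phi=\frac{\widetilde D''+kC}{\widetilde D+C};$$
*on the rest of $\Omega^{(d)}$ this ratio is $0/0$. Up to a null set, $\widetilde\Phi=1$ exactly when $C=0$ and $\Delta X_s\diamond R_s'=0$ for all $s\le T$. In particular, $\widetilde\Phi\ne1$ a.s. on $\Omega^{(d)}\cap\{C>0\}$.*

## 4. Central limit theorems.

The main result is the following.

**THEOREM 4.1.** (a) *On $\Omega^{(j)}$, the sequence $(\Phi_n^{(j)}-1)/\sqrt{\Delta_n}$ converges stably in law to $\widetilde G/B$. Given $\mathcal F$, this limit is centered with variance $(k-1)F'/B^2$, and it is Gaussian if $X$ and $\sigma$ have no common jumps.*

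(b) *On $\Omega^{(d)}$, the sequence $\Phi_n^{(d)}/\Delta_n$ converges stably in law to $(\widetilde D+C)/\sqrt{B'^1B'^2}$. Given $\mathcal F$, this limit has mean $(F+C)/\sqrt{B'^1B'^2}$. It is a.s. positive where $C+F>0$, and zero elsewhere.*

**REMARK 4.2.** In [10], the positivity in (b) and the property $\widetilde\Phi\ne1$ are asserted on all of $\Omega^{(d)}$. This is correct when $\int_0^Tc_s^{11}c_s^{22}ds>0$, but condition (e) of that paper does not suffice. Let $N$ be a Poisson process, $Y=W^1+N$, and
$$X^1_t=Y_{t\wedge\vartheta},\qquad X_t^2=Y_t-Y_{t\wedge\vartheta}$$
for a stopping time $\vartheta$. All five conditions of [10] hold, and $C=0$.

If $\vartheta=1$, $T=2$ and $\Delta_n=1/(kn)$, then $V(f,\Delta_n)=V(f,k\Delta_n)=0$ identically. If $\vartheta$ is the first jump time of $N$, then $F=1/2$ on $\Omega^{(d)}$, and $\widetilde\Phi=1$ whenever $L_\vartheta=k-1$. The qualifications in our statements are therefore necessary. They exclude only cases where the original assertions are false or undefined.

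## 5. Testing for common jumps.

The same method handles the two simulation-based tests which are applied to data in [10]. Nothing in this section is needed for the preceding theorems.

Take $u_n=\alpha_0\Delta_n^\varpi$ with $\alpha_0>0$ and $0<\varpi<1/2$, and integers $k_n\to\infty$ with $k_n\Delta_n\to0$. Split the increment $\Delta_iX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ into
$$x_i=\Delta_iX\,1_{\{\|\Delta_iX\|>u_n\}},\qquad y_i=\Delta_iX-x_i.$$
With $J_i^-=\{i-k_n,\dots,i-1\}$ and $J_i^+=\{i+2,\dots,i+k_n+1\}$, put
$$\widehat c_i^{\,\pm}=\frac1{k_n\Delta_n}\sum_{j\in J_i^\pm}y_jy_j^*,\qquad\widehat C_n=\frac1{\Delta_n}\sum_{i=1}^{[T/\Delta_n]}f(y_i).$$
Define $\widehat F_n,\widehat F'_n,\widehat D_n,\widehat G_n$ by (3.1) and (3.2), replacing the triples $(\Delta X_s,c_{s-},c_s)$ by $(x_i,\widehat c_i^{\,-},\widehat c_i^{\,+})$ for $k_n<i<[T/\Delta_n]-k_n$. In (3.1) we use square roots of $\widehat c_i^{\,\pm}$ and simulated independent copies of $\theta$.

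**THEOREM 5.1.** *In probability, $\widehat F_n\to F$, $\widehat F_n'\to F'$ and $\Delta_n\widehat C_n\to0$, and $\widehat C_n\to C$ on $\Omega^{(d)}$. The $\mathcal F$-conditional laws of $\widehat D_n$ and $\widehat G_n$ converge weakly, in probability, to those of $\widetilde D$ and $\widetilde G$.*

Now put
$$\Lambda_n^{(j)}=\frac{|V(f,k\Delta_n)-V(f,\Delta_n)|}{\sqrt{\Delta_n}},\qquad\Lambda_n^{(d)}=\frac{V(f,\Delta_n)}{\Delta_n}-\widehat C_n.$$
Fix $\alpha\in(0,1)$ and $N_n\to\infty$. Let $\mathcal C_n^{(j)}$ be the event that $\Lambda_n^{(j)}$ is at least the $[\alpha N_n]$th largest of $N_n$ conditionally independent copies of $|\widehat G_n|$. Define $\mathcal C_n^{(d)}$ likewise from $\Lambda_n^{(d)}$ and $\widehat D_n$. These are the critical regions of Theorems 5.1(c) and 5.3(b) of [10], with the truncated estimator of $C$.

**THEOREM 5.2.** *Let $A\in\mathcal F$ with $\mathbb P(A)>0$.*

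(a) *If $A\subset\Omega^{(j)}$ and the conditional law of $\widetilde G$ has no atom on $A$, then $\widetilde{\mathbb P}(\mathcal C_n^{(j)}\mid A)\to\alpha$.*

(b) *If $A\subset\Omega^{(d)}$ and the conditional law of $\widetilde D$ has no atom on $A$, then $\widetilde{\mathbb P}(\mathcal C_n^{(d)}\mid A)\to\alpha$.*

(c) *If $A\subset\Omega^{(j)}$, then $\widetilde{\mathbb P}(\mathcal C_n^{(d)}\mid A)\to1$.*

The absence of atoms is also used in [10]. It holds if $c_{s-}$ and $c_s$ are invertible at the jump times of $X$, since one of the conditionally independent summands then has a density.

## 6. Proofs.

6.1. *Preliminaries.* Besides basic stochastic calculus, we use three standard facts.

- A Wiener process and a Poisson process relative to the same filtration are independent ([5], Theorem II.6.3).
- If $Y_n\to Y$ stably and $Z_n\to Z$ in probability on $\Omega$, then $(Y_n,Z_n)\to(Y,Z)$ stably.
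- (*Approximation principle.*) Suppose that $Y_n^\varepsilon\to Y^\varepsilon$ stably for each $\varepsilon$, that $Y^\varepsilon\to Y$ in probability as $\varepsilon\to0$, and that $\lim_{\varepsilon\to0}\limsup_n\mathbb E(\|Y_n-Y_n^\varepsilon\|\wedge1)=0$. Then $Y_n\to Y$ stably, as one sees with bounded Lipschitz test functions.

As usual, we may strengthen (H).

**ASSUMPTION (SH).** In addition to (H), $b$, $\sigma$ and $\gamma$ are bounded, $\|\delta(\omega,t,z)\|\le\gamma(z)$, and $\int\gamma^2d\lambda<\infty$.

Indeed, project $b$ and $\sigma$ onto the balls of radius $p$, and replace $\delta$ by $\delta1_{\{\|\delta\|\le p(\gamma\wedge1)\}}$. The new process satisfies (SH). Let $\Omega_p$ be the set where $\|b\|$, $\|\sigma\|$, $\Gamma$ and $\|\Delta X\|$ stay below $p$ on $[0,T]$. On $\Omega_p$ we have only altered values of $\delta$ of norm larger than $p$. These do not occur at atoms of $\mu$, and for large $p$ they do not affect $\psi\circ\delta$. By the local property of stochastic integrals, the statistics and their limits are unchanged on $\Omega_p$, and $\mathbb P(\Omega_p)\to1$.

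We thus assume (SH). Constants $K$ depend neither on $n$ nor on the parameter $\varepsilon$ below. The process $Q_t=\sum_{s\le t}\|\Delta X_s\|^2$ has a compensator with density at most $K$. Hence $\sum_{s\le T}\|\Delta X_s\|^2(1+\|R_s\|^2+\|R'_s\|^2)$ is integrable, and all series in Section 3 converge absolutely.

We now approximate $X$. For $\varepsilon\in(0,1)$, put
$$\tau_0=0,\qquad\tau_{j+1}=\inf\{t>\tau_j:\|\sigma_t-\sigma_{\tau_j}\|>\varepsilon\},\qquad\sigma^\varepsilon=\sigma_{\tau_j}\ \text{ on }[\tau_j,\tau_{j+1}).$$
These stopping times increase to infinity because $\sigma$ is càdlàg, and $\|\sigma^\varepsilon-\sigma\|\le\varepsilon$. Let $T_1<T_2<\cdots$ be the jump times, if any, of the Poisson process $N^\varepsilon_t=\mu([0,t]\times\{\gamma>\varepsilon\})$. Set
$$M_t=\int_0^t\sigma_s^\varepsilon\,dW_s,\qquad X_t^\varepsilon=M_t+\sum_{T_p\le t}\Delta X_{T_p},\qquad Z=X-X^\varepsilon.\tag{6.1}$$
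On $[0,T]$, the process $M_t=\sum_j\sigma_{\tau_j}(W_{t\wedge\tau_{j+1}}-W_{t\wedge\tau_j})$ is a finite sum. Its paths are therefore, like those of $W$, Hölder continuous of every order $\beta<1/2$.

Say that a real process has *size* $u>0$ if it is the sum of its initial value, a drift with bounded density, and a square-integrable martingale whose predictable bracket has density at most $u^2$. The components of $X$ and $X^\varepsilon$ have size $K$. The process $Z$ has a drift density bounded by $K/\varepsilon$ and the martingale part $\int(\sigma-\sigma^\varepsilon)dW+(\delta1_{\{\gamma\le\varepsilon\}})\star(\mu-\nu)$. So its components have size
$$\rho_\varepsilon=\Big(\varepsilon^2+\int_{\{\gamma\le\varepsilon\}}\gamma^2d\lambda\Big)^{1/2},$$
which tends to $0$ with $\varepsilon$.

6.2. *Estimates.* Let $h=r\Delta_n$ with $r\in\{1,k\}$. We call $I_i=((i-1)h,ih]$ a *cell*, and write $\Delta_iY$ for the increment of $Y$ over it. For real semimartingales $Y,Y'$, define two vectors indexed by $1\le i\le[T/h]$:
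$$a(Y,Y')_i=\sum_{s\in I_i}\Delta Y_s\Delta Y'_s,\qquad\xi(Y,Y')_i=\frac{\Delta_iY\Delta_iY'-a(Y,Y')_i}{\sqrt{\Delta_n}}.$$
Both are bilinear in $(Y,Y')$. We write $|\cdot|$ for their Euclidean norm.

**LEMMA 6.1.** (a) *If $Y$ and $Y'$ have sizes $u$ and $u'$, then $\mathbb E|\xi(Y,Y')|^2\le81kT(uu')^2$ for all large $n$.*

(b) *If $Y,Y'\in\{X^1,X^2\}$, then $\mathbb E\big|\,|a(Y,Y')|^2-\sum_{s\le T}(\Delta Y_s\Delta Y'_s)^2\big|\le K\Delta_n$.*

PROOF. (a) Take $n$ so large that the two drift densities are bounded by $u/\sqrt h$ and $u'/\sqrt h$. For predictable $H$ and an interval $I$ of length at most $h$, Minkowski's inequality and the Itô isometry give
$$\Big\|\int_IH\,dY\Big\|_{L^2}\le2u\sqrt h\,\sup_{s\in I}\|H_s\|_{L^2},\tag{6.2}$$
and likewise for $Y'$. Integration by parts yields
$$\sqrt{\Delta_n}\,\xi(Y,Y')_i=\int_{I_i}(Y_{s-}-Y_{(i-1)h})\,dY'_s+\int_{I_i}(Y'_{s-}-Y'_{(i-1)h})\,dY_s+\Delta_i\langle Y^c,Y'^c\rangle.$$
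By (6.2), applied twice, each integral has $L^2$ norm at most $4uu'h$. The last term is at most $uu'h$ in absolute value, by the Kunita–Watanabe inequality. Thus $\mathbb E\,\xi(Y,Y')_i^2\le81(uu'h)^2/\Delta_n$, and we sum over $i$.

(b) Expanding the squares, we bound the absolute difference by
$$2\sum_i\int_{I_i}(Q_{s-}-Q_{(i-1)h})\,dQ_s+K\,(Q_T-Q_{h[T/h]}).$$
By compensation, each integral has mean at most $Kh^2$, and the last term has mean at most $Kh$. □

By the lemma and (1.1), applied also to the pairs $(X^l,X^l)$, we obtain
$$V(f,h)\xrightarrow{\mathbb P}B,\qquad V(g_l,h)\xrightarrow{\mathbb P}B'^l.\tag{6.3}$$
From now on $a=a(X^1,X^2)$, $\xi=\xi(X^1,X^2)$ and $\xi^\varepsilon=\xi(X^{\varepsilon,1},X^{\varepsilon,2})$. Bilinearity gives $\xi-\xi^\varepsilon=\xi(Z^1,X^2)+\xi(X^{\varepsilon,1},Z^2)$, whence
$$\limsup_n\mathbb E|\xi-\xi^\varepsilon|^2\le K\rho_\varepsilon^2.\tag{6.4}$$

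6.3. *Wiener increments around Poisson times.* For $s>0$, let $(s_1,s_2]\subset(s_0,s_3]$ be the cells containing $s$ for the meshes $\Delta_n$ and $k\Delta_n$. Put
$$\theta_n(s)=\Delta_n^{-1/2}\big(W_s-W_{s_1},\ W_{s_2}-W_s,\ W_{s_1}-W_{s_0},\ W_{s_3}-W_{s_2}\big).$$
Write $(s-s_0)/\Delta_n=l+x$, with $l$ an integer and $x\in(0,1]$. Then $\theta_n(s)$ has the law of $\theta$ given $(L,\kappa)=(l,x)$.

**LEMMA 6.2.** *If $\lambda(\gamma>\varepsilon)>0$, then for each $m$ the vector $(\theta_n(T_p))_{p\le m}$ converges stably in law to $(\theta_{T_p})_{p\le m}$.*

PROOF. The limit consists of independent copies of $\theta$ and is independent of $\mathcal F$. Fix $v_1,\dots,v_m\in\mathbb R^8$ and put $\varphi=\prod_p\widetilde{\mathbb E}\,e^{\mathrm iv_p\cdot\theta}$. By Lévy's continuity theorem, it suffices to prove that
$$\mathbb E\big(Ye^{\mathrm i\sum_pv_p\cdot\theta_n(T_p)}\big)\to\varphi\,\mathbb E(Y)\tag{6.5}$$
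for every integrable $Y$. The vector $\mathbf T=(T_1,\dots,T_m)$ has a density and is independent of $W$. By conditioning, we may take $Y$ to be a function of $(\mathbf T,W)$. By linearity and density in $L^1$, we may then take $Y=g(\mathbf T)e^{\mathrm i\int\phi\cdot dW}$, with $g$ bounded and $\phi\in L^2(\mathbb R_+;\mathbb R^2)$ nonrandom.

Condition on $\mathbf T=\mathbf t$. Then $\sum_pv_p\cdot\theta_n(t_p)=\int\phi_n\cdot dW$, where the nonrandom functions $\phi_n$ are bounded in $L^2$ and have supports of measure at most $mk\Delta_n$. Hence $\int\phi\cdot\phi_n\,ds\to0$. For large $n$, the $t_p$ lie in distinct cells of mesh $k\Delta_n$. The observation preceding the lemma then gives $e^{-\|\phi_n\|^2/2}=\Pi(\mathbf t/\Delta_n)$, where $\Pi$ is a fixed bounded function, $k$-periodic in each variable, with mean value $\varphi$. By dominated convergence, the left side of (6.5) equals
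$$\mathbb E\big(g(\mathbf T)e^{-\|\phi+\phi_n\|^2/2}\big)=e^{-\|\phi\|^2/2}\,\mathbb E\big(g(\mathbf T)\Pi(\mathbf T/\Delta_n)\big)+o(1).$$
Finally, $\int G(\mathbf t)\Pi(\mathbf t/\Delta_n)\,d\mathbf t\to\varphi\int G$ for all $G\in L^1(\mathbb R^m)$. This is clear for indicators of boxes and extends by density. Taking for $G$ the product of $g$ and the density of $\mathbf T$ proves (6.5). □

6.4. *Proof of Theorems 3.1 and 4.1.* Both follow from one statement, valid on the whole of $\Omega$. Put $\zeta_s=\Delta X_s\diamond R_s$ when $r=1$, and $\zeta_s=\Delta X_s\diamond R''_s$ when $r=k$.

**THEOREM 6.3.** *Jointly for $r=1$ and $r=k$, we have the stable convergence in law*
$$\big(a\cdot\xi,\ |\xi|^2\big)\longrightarrow\Big(\sum_{s\le T}\chi_s\zeta_s,\ \ rC+\sum_{s\le T}\zeta_s^2\Big).$$

PROOF. We fix $\varepsilon$ in the first three steps. Define $C^\varepsilon$ and $\zeta^\varepsilon_{T_p}$ like $C$ and $\zeta_{T_p}$, with $\sigma^\varepsilon$ in place of $\sigma$. Put $\zeta_s^\varepsilon=0$ when $s$ is not one of the $T_p$.

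*Step* 1. Almost surely, no $T_p$ equals $T$. So for large $n$ the finitely many $T_p\le T$ lie in distinct cells $I_{i(p)}\subset(0,T]$. Then (6.1) gives the exact formula
$$\xi_i^\varepsilon=\eta_i+\sum_{T_p\le T}\zeta_{n,p}1_{\{i=i(p)\}},\qquad\eta_i=\frac{\Delta_iM^1\Delta_iM^2}{\sqrt{\Delta_n}},\qquad\zeta_{n,p}=\Delta X_{T_p}\diamond\frac{\Delta_{i(p)}M}{\sqrt{\Delta_n}}.\tag{6.6}$$

*Step* 2. We show that
$$\max_i|\eta_i|\to0\quad\text{a.s.},\qquad|\eta|^2\xrightarrow{\mathbb P}rC^\varepsilon.\tag{6.7}$$
The first claim follows from the Hölder property of $M$, with $\beta>1/4$.

For a monomial $P$ of degree four, the variables $h^{-1}P(\Delta_iW)$ are i.i.d., with mean $h\,\mathbb EP(W_1)$ and variance $O(h^2)$. By Kolmogorov's inequality,
$$\sup_{t\le T}\Big|h^{-1}\sum_{i\le t/h}P(\Delta_iW)-t\,\mathbb EP(W_1)\Big|\xrightarrow{\mathbb P}0.$$
Now $|\eta|^2=rh^{-1}\sum_if(\Delta_iM)$. On the cells between $\tau_j$ and $\tau_{j+1}$, the term $f(\Delta_iM)=f(\sigma_{\tau_j}\Delta_iW)$ is a linear combination of such monomials, with coefficients independent of $i$ and $n$. The finitely many cells containing some $\tau_j$ contribute $O(h^{4\beta-1})=o(1)$. For a constant matrix $\sigma$ and $c=\sigma\sigma^*$, we have $\mathbb Ef(\sigma W_1)=c^{11}c^{22}+2(c^{12})^2$. Summing over the finitely many $\tau_j\le T$ gives (6.7).

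*Step* 3. For large $n$, the step process $\sigma^\varepsilon$ is constant on each side of $T_p$ within $I_{i(p)}$. Then $\Delta_{i(p)}M/\sqrt{\Delta_n}$ is given exactly by the formula (3.1) for $R_{T_p}$ (if $r=1$) or $R''_{T_p}$ (if $r=k$), with $\sigma^\varepsilon$ and $\theta_n(T_p)$ in place of $\sigma$ and $\theta_{T_p}$. Apply Lemma 6.2 on each set $\{N_T^\varepsilon=m\}$. It shows that $\zeta_{n,p}\to\zeta^\varepsilon_{T_p}$ stably, jointly in $p$ and $r$.

Since $\sum_{s\le T}|\chi_s|\le Q_T<\infty$, we have $a_{i(p)}\to\chi_{T_p}$ and $|a\cdot\eta|\le Q_T\max_i|\eta_i|\to0$. The cross terms $\eta_{i(p)}\zeta_{n,p}$ in $|\xi^\varepsilon|^2$ tend to $0$ in probability. Hence (6.6) and (6.7) give, stably and jointly in $r$,
$$\big(a\cdot\xi^\varepsilon,\ |\xi^\varepsilon|^2\big)\longrightarrow\Big(\sum_{s\le T}\chi_s\zeta_s^\varepsilon,\ \ rC^\varepsilon+\sum_{s\le T}(\zeta_s^\varepsilon)^2\Big).\tag{6.8}$$

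*Step* 4. We have $|C-C^\varepsilon|\le K\varepsilon$. Separating the $T_p$ from the other jump times, we also get
$$\widetilde{\mathbb E}\sum_{s\le T}(\zeta_s-\zeta_s^\varepsilon)^2\le K\varepsilon^2\int\gamma^2d\lambda+K\int_{\{\gamma\le\varepsilon\}}\gamma^2d\lambda\le K\rho_\varepsilon^2.$$
So the right side of (6.8) tends in probability to the claimed limit as $\varepsilon\to0$. On the other hand, the pairs $(a\cdot\xi,|\xi|)$ and $(a\cdot\xi^\varepsilon,|\xi^\varepsilon|)$ are at distance at most $(Q_T+1)|\xi-\xi^\varepsilon|$. We conclude by (6.4) and the approximation principle. □

PROOF OF THEOREMS 3.1 AND 4.1. The convergences in probability follow from (6.3).

*Common jumps.* By (1.1) and Lemma 6.1,
$$V(f,r\Delta_n)=B+2\sqrt{\Delta_n}\,a\cdot\xi+O_{\mathbb P}(\Delta_n).$$
Subtract the case $r=1$ from the case $r=k$. Since $R''-R=R'$, Theorem 6.3 gives
$$\frac{V(f,k\Delta_n)-V(f,\Delta_n)}{\sqrt{\Delta_n}}\longrightarrow\widetilde G\qquad\text{stably}.\tag{6.9}$$
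Dividing by $V(f,\Delta_n)$ proves the convergence in Theorem 4.1(a).

*Disjoint jumps.* On $\Omega^{(d)}$ we have $a=0$, so $V(f,r\Delta_n)=\Delta_n|\xi|^2$. Each jump has a vanishing component, so $\sum\zeta_s^2$ equals $\widetilde D$ for $r=1$ and $\widetilde D''$ for $r=k$. Thus
$$\Delta_n^{-1}\big(V(f,\Delta_n),V(f,k\Delta_n)\big)\longrightarrow(\widetilde D+C,\ \widetilde D''+kC)\qquad\text{stably on }\Omega^{(d)}.\tag{6.10}$$
With (6.3), this proves the convergence in Theorem 4.1(b). It also proves the one in Theorem 3.1(b), once we know that $\widetilde D+C>0$ a.s. on $\Omega^{(d)}\cap\{C+F>0\}$.

*Properties of the limits.* Given $\mathcal F$, the pairs $(R_s,R_s')$ are independent and centered, and $R_s$ and $R_s'$ have covariances $\bar c_s/2$ and $(k-1)\bar c_s/2$. So $\widetilde D$ has conditional mean $F$, while $\widetilde G$ is centered with conditional variance $(k-1)F'$. If $\sigma_{s-}=\sigma_s$, then $R_s'$ is conditionally $\mathcal N(0,(k-1)c_s)$, which gives the Gaussian claim.

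Now work on $\Omega^{(d)}$. If $F=0$, then $\widetilde D=\widetilde D''=0$. If $F>0$, some $\Delta X_s\diamond R_s$ is a nondegenerate Gaussian variable given $\mathcal F$ and $\kappa_s$, so $\widetilde D>0$ a.s.

Finally, condition on $\mathcal F$ and on all $R_s$ and $L_s$. This fixes $\widetilde D$ and $C$, and the variables $\Delta X_s\diamond R_s'$ are independent, centered and Gaussian. If one of them is nondegenerate, then $\widetilde D''=\sum(\Delta X_s\diamond R_s+\Delta X_s\diamond R'_s)^2$ has no atom, so $\widetilde\Phi\ne1$ a.s. Otherwise they all vanish. In that case $\widetilde D''=\widetilde D$, and $\widetilde\Phi=1$ if and only if $C=0$. □

6.5. *Proof of Theorem 5.1.* Here $h=\Delta_n$ and $J_i=J_i^-\cup J_i^+$. Call $i$ *regular* if $I_i$ contains no $T_p$, so that $\Delta_iX=\Delta_iM+\Delta_iZ$. As in [12], we compare the threshold with the modulus of continuity: a.s., $\max_i\|\Delta_iM\|\le u_n/2$ for large $n$. Considering separately $\|\Delta_iX\|\le u_n$ and $\|\Delta_iX\|>u_n$, we then get
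$$\|x_i\|\le2\|\Delta_iZ\|,\qquad\|y_i-\Delta_iM\|\le\|\Delta_iZ\|\qquad\text{for regular }i.\tag{6.11}$$
The conditional Itô isometry gives, for large $n$,
$$\mathbb E(\|\Delta_iZ\|^2\mid\mathcal F_{(i-1)h})\le K\rho_\varepsilon^2h,\qquad\mathbb E(\|\Delta_iX\|^2\mid\mathcal F_{(i-1)h})\le Kh.\tag{6.12}$$

*Step* 1. Fix $\varepsilon_0$, let $S$ be one of the successive jump times of $N^{\varepsilon_0}$, and let $i$ be the index of its cell. We show that
$$(x_i,\widehat c_i^{\,-},\widehat c_i^{\,+})\xrightarrow{\mathbb P}(\Delta X_S,c_{S-},c_S)\qquad\text{on }\{S<T\}.\tag{6.13}$$
The first coordinate converges because $\|x_i-\Delta_iX\|\le u_n$. Let $\varepsilon<\varepsilon_0$. For large $n$ all $j\in J_i$ are regular, and $\Delta_jM$ equals $\sigma^\varepsilon_{S-}\Delta_jW$ on $J_i^-$ and $\sigma^\varepsilon_S\Delta_jW$ on $J_i^+$. Since $S$ and $W$ are independent, the weak law of large numbers applies given $S$. Hence the matrices $(k_nh)^{-1}\sum_{j\in J_i^\pm}\Delta_jM(\Delta_jM)^*$ converge in probability, to limits within $K\varepsilon$ of $c_S$ and $c_{S-}$. By (6.11),
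$$\frac1{k_nh}\sum_{j\in J_i}\|y_j-\Delta_jM\|^2\le\frac1{k_nh}\sum_{k_n<l\le T/h}\ \sum_{j\in J_l}\Delta_lN^{\varepsilon_0}\,\|\Delta_jZ\|^2.$$
As $j\ne l$, successive conditioning and (6.12) bound the mean of the right side by $K\lambda(\gamma>\varepsilon_0)\rho_\varepsilon^2$. We obtain (6.13) from the Cauchy–Schwarz inequality, by letting $n\to\infty$ and then $\varepsilon\to0$.

*Step* 2. Split $\widehat F_n,\widehat F_n',\widehat D_n,\widehat G_n$ according to whether $i$ is regular. The conditional law of $(R_s,R'_s)$ is a continuous function of $(c_{s-},c_s)$. So by (6.13) the nonregular parts converge, in the sense of the theorem, to the sums (3.2) restricted to the $T_p$. These tend to the full sums as $\varepsilon\to0$.

By (6.11), the regular parts of $\widehat F_n$ and $\widehat F'_n$ are eventually at most
$$K\Big(1+\sup_{t\le T}\|X_t\|^4\Big)\cdot\frac1{k_nh}\sum_{k_n<i\le T/h}\ \sum_{j\in J_i}\|\Delta_iZ\|^2\|\Delta_jX\|^2.$$
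The same bound holds for the conditional mean of the regular part of $\widehat D_n$, and for the conditional second moment of that of $\widehat G_n$. By (6.12), the last factor has mean at most $K\rho_\varepsilon^2$. Letting $\varepsilon\to0$ proves the claims on these four variables.

*Step* 3. We have $\Delta_n\widehat C_n\le u_n^2\sum_i\|\Delta_iX\|^2\xrightarrow{\mathbb P}0$. On $\Omega^{(d)}$, $\widehat C_n=\sum_i\xi_i^21_{\{x_i=0\}}$. For large $n$, a cell with $x_i=0$ contains no nonzero $\Delta X_{T_p}$, so $\xi_i^\varepsilon=\eta_i$ there. Hence
$$\big|\widehat C_n^{1/2}-|\eta|\big|\le|\xi-\xi^\varepsilon|+\Big(\sum_i\eta_i^21_{\{x_i\ne0\}}\Big)^{1/2}.$$
The last sum is at most $u_n^{-2}\max_i\eta_i^2\sum_i\|\Delta_iX\|^2$. This tends to $0$ in probability, by the Hölder property with $4\beta-1>2\varpi$. Now (6.4) and (6.7) give $\widehat C_n\xrightarrow{\mathbb P}C$ on $\Omega^{(d)}$. □

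6.6. *Proof of Theorem 5.2.* In case (a) let $\Lambda_n=\Lambda_n^{(j)}$ and $\Lambda=|\widetilde G|$. In case (b) let $\Lambda_n=\Lambda_n^{(d)}$ and $\Lambda=\widetilde D$. By (6.9), (6.10) and Theorem 5.1, $\Lambda_n\to\Lambda$ stably on $A$.

Let $H$ be the $\mathcal F$-conditional distribution function of $\Lambda$, and $H_n$ the empirical distribution function of the simulated values. Rejection is the event
$$1-H_n(\Lambda_n)<[\alpha N_n]/N_n.$$
Since $H$ is continuous on $A$, Theorem 5.1 and the theorems of Pólya and Glivenko–Cantelli (which is uniform in the underlying law) give $\sup|H_n-H|\to0$ in probability on $A$. The pair $(H,\Lambda_n)$ converges stably on $A$. So, given $A$, the variable $H_n(\Lambda_n)$ converges in law to $H(\Lambda)$, which is uniform on $[0,1]$. This proves (a) and (b).

On $\Omega^{(j)}$ we have $\Delta_n\Lambda_n^{(d)}\xrightarrow{\mathbb P}B>0$, whereas the sequence $\widehat D_n$ is tight. The proportion of simulated values exceeding $\Lambda_n^{(d)}$ thus tends to $0$ in probability on this set, which proves (c). □
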